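\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}
\def\la{\langle}
\def\ra{\rangle}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Top of the barrier scattering without an exact normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Costin, Park and Schlag on the semiclassical scattering matrix near a nondegenerate maximum of a potential on the line, with multiplicative errors and bounds on all energy derivatives. Their exact reduction to the Weber equation is replaced by explicit changes of variable and a single Volterra estimate. One formula in the original statement, for reflection above the barrier, is false in the stated generality. We give counterexamples, and prove that formula for potentials analytic in a sector.
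\end{abstract}

\section{Introduction}

We study the scattering matrix of the Schr\"odinger equation
\begin{equation}\label{eq}
-\hbar^2\psi''(x)+V(x)\psi(x)=E\psi(x)
\end{equation}
for small $\hbar>0$, under these assumptions on the real potential:
\begin{itemize}
\item $V\in L^1(\R)$, and $V$ is $C^\infty$ or analytic;
\item $V$ attains its absolute maximum only at $0$, and $V(x)=1-x^2+O(x^3)$;
\item $|V^{(k)}(x)|\le C_k\la x\ra^{-k}$ for all $k\ge0$.
\end{itemize}
In particular $V\to0$ at infinity. As $E$ rises through $1$, two turning points merge and the barrier changes from opaque to transparent.

It has long been known that the Weber equation governs this transition. See \cite{Bl,O2} for comparison equations, \cite{GG,Ra} for the complex WKB method, and \cite{CP} for microlocal normal forms. Dispersive estimates like those of \cite{DSS} call for multiplicative errors which can be differentiated in the energy. Costin, Park and Schlag \cite{CPS} obtained these, uniformly for $|E-1|+\hbar\ll1$. We know of no other proof of their theorem, and our purpose is to give a short one.

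Let $\kappa=\sqrt E/\hbar$, and let $f_\pm\sim e^{\pm i\kappa x}$, $x\to\pm\infty$, be the Jost solutions. The scattering matrix is determined by the coefficients in $\cS_{11}f_+=\bar f_-+\cS_{21}f_-$. With $W(f,g)=fg'-f'g$,
\begin{equation}\label{wron}
\frac1{\cS_{11}}=\frac{W(f_+,f_-)}{-2i\kappa},\qquad
\frac{\cS_{21}}{\cS_{11}}=\frac{W(f_+,\bar f_-)}{2i\kappa},\qquad
|\cS_{11}|^2+|\cS_{21}|^2=1.
\end{equation}

Put $\alpha=1-E$ and $q=E-V$. For small $\alpha>0$ let $x_-<0<x_+$ be the zeros of $q$, and for $\alpha\le0$ let $x_\pm=0$. Define
\[
I_\pm=\pm\int_{x_\pm}^{\pm\infty}\big(\sqrt q-\sqrt E\big)\,dx\mp x_\pm\sqrt E,\qquad
S=\int_{x_-}^{x_+}\sqrt{-q}\,dx .
\]
Near the origin let $z=x+O(x^2)$ be the coordinate in which $V=1-z^2$, and write $dx/dz=\omega_0(z^2)+z\,\omega_1(z^2)$. A smooth even function is a smooth function of $z^2$ \cite{Wh}, so $\omega_0,\omega_1$ can be taken smooth near $0$. For analytic $V$ we take them analytic; otherwise any choice will do. Set
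\[
\beta=\frac{4\alpha}\pi\int_0^1\omega_0(\alpha\tau^2)\sqrt{1-\tau^2}\,d\tau,\qquad
\varphi=\max(-\alpha,0)^{3/2}\int_0^1\tau\,\omega_1(\alpha\tau^2)\sqrt{1-\tau^2}\,d\tau .
\]
Then $\beta=\alpha+O(\alpha^2)$ has the regularity of $V$, and $\pi\beta/2=S$ for $\alpha>0$. The expansion of $\varphi$ is explicit in the Taylor coefficients of $V$. The main terms are
\begin{gather*}
a=\frac\beta{2\hbar},\qquad A=e^{\pi a},\qquad \theta=a(1-\ln|a|)+\arg\Gamma(\tfrac12+ia),\\
\cS_{W,11}=e^{i(I_++I_-)/\hbar}\,\frac{e^{i\theta}}{\sqrt{1+A^2}},\qquad
\cS_{W,21}=e^{2i(I_--\varphi)/\hbar}\,\frac{-iAe^{i\theta}}{\sqrt{1+A^2}} .
\end{gather*}
Finally, let $h=\hbar/|\alpha|$ and $D=\hbar\partial_\alpha$. We write $g=\cO(\epsilon)$ if $|D^kg|\le C_k\epsilon$ for all $k\ge0$. For the $\epsilon$ in the theorem, this means that $|\partial_\alpha^k(g/\epsilon)|\le C_k\hbar^{-k}$.

\begin{Theorem}\label{T}
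There is $\delta>0$ such that the following holds for $|\alpha|<\delta$ and small $\hbar$.

{\bf 1.} If $M$ is fixed and $|\alpha|\le M\hbar$, then
\[
\cS_{11}=\cS_{W,11}\big(1+\cO(\hbar|\ln\hbar|)\big),\qquad
\cS_{21}=\cS_{W,21}\big(1+\cO(\hbar|\ln\hbar|)\big).
\]

{\bf 2.} If $E<1$ and $h\ll1$, then
\begin{align*}
\cS_{11}&=\cS_{W,11}(1+\cO(h))=e^{i(I_++I_-)/\hbar}e^{-S/\hbar}(1+\cO(h)),\\
\cS_{21}&=\cS_{W,21}(1+\cO(h))=-ie^{2iI_-/\hbar}(1+\cO(h)).
\end{align*}

{\bf 3.} If $E>1$ and $h\ll1$, then
\[
\cS_{11}=\cS_{W,11}(1+\cO(h))=e^{i(I_++I_-)/\hbar}(1+\cO(h)),\qquad \cS_{21}=e^{2iI_-/\hbar}\,\cO(h).
\]
If moreover $V$ extends to a bounded holomorphic function on a region $\Omega_c=\{|\im x|<c\la\re x\ra\}$, then
\begin{equation}\label{over}
\cS_{21}=\cS_{W,21}(1+\cO(h))=-iAe^{2i(I_--\varphi)/\hbar}(1+\cO(h)).
\end{equation}
\end{Theorem}

This is Theorem 1 of \cite{CPS}, whose arXiv version we follow. In the notation used there, $\gamma=\alpha/\beta$ and $\varphi=\gamma^{-1}\phi_\omega$. We depart from the printed statement in three places, in each of which it needs correction.
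\begin{enumerate}
\item[(i)] Our third assumption is not listed in that theorem, although a stronger one is made during its proof \cite[\S3.8]{CPS}. Without a condition on the derivatives the theorem is false (Proposition \ref{C}(c)).
\item[(ii)] Formula \eqref{over} is asserted there for all smooth or analytic $V$. It fails for every compactly supported $V\ge0$, and even for some entire Schwartz potentials (Proposition \ref{C}(a),(b)). The matrix identity in \cite[\S7.3]{CPS} controls this exponentially small entry only up to an additive error $O(h)$. Our hypothesis for \eqref{over} is the analytic form of the third assumption, $C_k=C^{k+1}k!$.
\item[(iii)] There are two misprints. The factor $A$ is missing from the last member of \eqref{over}, which contradicts unitarity, and $\varphi$ appears once with each sign.
\end{enumerate}

Much of \cite{CPS} is spent on a change of variable which solves the eikonal equation for the Weber model exactly, and is smooth in $(x,E)$ as the turning points merge; compare also \cite{Ko}. That result has its own interest and we do not recover it. Our point is that the theorem does not need it. In cases 2 and 3 the permitted error is $h$, and the classical changes of variable give this on each half-line. In case 1 we have $\alpha^2=O(\hbar^2)$, so it suffices to solve the eikonal equation to first order in $\alpha$: the defect is no larger than the Schwarzian term, which is present anyway. All three cases then become perturbations of two equations \emph{without parameters}, and one lemma supplies every energy derivative. Of the Weber functions we use only the connection formula.

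The tools are classical. The Liouville transformation and its Volterra equation are as in \cite{O1}, and the variable in \S\ref{airy} is Langer's \cite{La}. Its use with symbol bounds in the energy goes back to \cite{CSST,CDST}, and \cite{Ya} treats tunneling through a fixed smooth barrier with Airy functions. The logarithm in Lemma \ref{action} is the familiar singularity of the action at a separatrix, and \S\ref{analytic} is an instance of the complex WKB method \cite{Fe,Ra}. The formulas for $\beta$ and $\varphi$ come from \cite{CPS}, but no result of that paper is used.

Section \ref{LG} contains the Volterra lemma, and \S\S\ref{far}--\ref{analytic} prove the theorem. Appendix A states the facts on special functions that we quote. Appendix B contains the counterexamples.

\section{Liouville transformation}\label{LG}

Given a change of variable $s=s(x)$ and a function $\Lambda(s)$, the substitution $\psi=(s')^{-1/2}u(s)$ turns \eqref{eq} into
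\begin{equation}\label{lg}
\ddot u+\Lambda u=Fu,\qquad F=\Lambda+\frac{\frac12\{s,x\}-\hbar^{-2}q}{s'^2}.
\end{equation}
Dots denote $d/ds$, and $\{s,x\}=s'''/s'-\frac32(s''/s')^2$. We use two models $\ddot w+\Lambda w=0$. The first is $\Lambda=1$ with $w=e^{is}$, and the second is $\Lambda=s$ with the Airy function $w$ of Appendix A. We write $D_s$ for $\hbar\partial_\alpha$ taken at fixed $s$, and put
\[
\|F\|=\int_{s_0}^\infty|F|\,\la\Lambda\ra^{-1/2}\,ds .
\]

\subsection{The Volterra equation}

\begin{Lemma}\label{V}
If $\|F\|<\infty$, then \eqref{lg} has a solution $u=w(1+\eta)$ on $[s_0,\infty)$ with $\eta\to0$ at infinity, and $Y=(\eta,\la\Lambda\ra^{-1/2}\dot\eta)$ satisfies $|Y|\le C(e^{C\|F\|}-1)$. If $F_1,F_2$ depend smoothly on $\alpha$ and
\begin{equation}\label{hyp}
\|D_s^kF_j\|\le C_k,\qquad \|D_s^k(F_1-F_2)\|\le C_k\epsilon\qquad(k\ge0),
\end{equation}
then $|D_s^k(Y_1-Y_2)|\le C_k'\epsilon$. The constants do not depend on $s$ or $s_0$.
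\end{Lemma}

\begin{proof}
The equation for $\eta$ is $(w^2\dot\eta)^{\textstyle\cdot}=w^2F(1+\eta)$, so we solve
\[
\eta(s)=\int_s^\infty K(s,t)F(t)(1+\eta(t))\,dt,\qquad K(s,t)=w(t)^2\int_s^tw^{-2}.
\]
For $t\ge s$ we have
\[
|K|+\la\Lambda(s)\ra^{-1/2}|\partial_sK|\le C\la\Lambda(t)\ra^{-1/2}.
\]
Indeed, in the first model $K=(e^{2i(t-s)}-1)/2i$. In the second, $w^{-2}$ is a constant times the derivative of $\mathrm{Ai}(-s)/w(s)$, and the bound follows from \eqref{airybd}.

The $n$-th term in the iteration for $Y(s)$ is therefore a homogeneous polynomial of degree $n$ in $F$, bounded by $C(C\|F\|)^n/n!$. This proves the first assertion. It also shows that $F\mapsto Y(s)$ is an entire function on the complex Banach space with norm $\|\cdot\|$, bounded on bounded sets. By Cauchy's inequalities, each of its Fr\'echet derivatives is bounded on bounded sets. By \eqref{hyp} and Taylor's formula, $\alpha\mapsto F_j$ is smooth with values in this space. Now apply $D_s^k$ to
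\[
Y_1-Y_2=\int_0^1dY\big(F_2+\tau(F_1-F_2)\big)[F_1-F_2]\,d\tau .\qedhere
\]
\end{proof}

For $\Lambda=1$ this uses only $|e^{2i(t-s)}|\le1$. The first assertion thus holds on any complex path along which $\im s$ is nondecreasing.

\subsection{The scattering matrix}
Let $\Lambda=1$ and let $F\in L^1(\R)$ be real. Define $t_F,r_F$ by $t_Fu_+=\bar u_-+r_Fu_-$, where $u_\pm\sim e^{\pm is}$ as $s\to\pm\infty$. If $F$ arises from \eqref{lg}, with $s=\kappa x\pm\Theta_\pm+o(1)$ and $s'\to\kappa$ as $x\to\pm\infty$, then $(\kappa/s')^{1/2}u_\pm=e^{i\Theta_\pm}f_\pm$. Hence
\begin{equation}\label{phases}
\cS_{11}=e^{i(\Theta_++\Theta_-)}t_F,\qquad \cS_{21}=e^{2i\Theta_-}r_F .
\end{equation}

\begin{Corollary}\label{tr}
If real $F_1,F_2$ satisfy \eqref{hyp} on the whole line, then $t_{F_1}-t_{F_2}$ and $r_{F_1}-r_{F_2}$ are $\cO(\epsilon)$.
\end{Corollary}

\begin{proof}
As in \eqref{wron}, $1/t_F$ and $r_F/t_F$ are Wronskians, which we evaluate at $s=0$. By Lemma \ref{V} on each half-line, both are $\cO(1)$ and change by $\cO(\epsilon)$ from $F_1$ to $F_2$. Since $|t_F|\le1$, also $t_F=\cO(1)$, and the claim follows.
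\end{proof}

\subsection{Symbols}
The bounds \eqref{hyp} will be checked as follows. Put
\[
\rho=|x|+\sqrt{|\alpha|+\hbar},\qquad \nu=\min(\rho,1).
\]
For a weight $m>0$, write $g\in\Sigma(m)$ if $|\partial_x^jD^kg|\le C_{jk}\,m\rho^{-j}$ for all $j,k$, uniformly in $x,\alpha,\hbar$ in the range considered. Weights multiply under products. Call $g>0$ \emph{elliptic} if $g\in\Sigma(g)$; real powers of elliptic symbols are elliptic. The assumptions on $V$ give $q\in\Sigma(\nu^2)$.

Call $s$ \emph{admissible} if $s'$ is elliptic and $s\in\Sigma(\rho s')$. Then $\{s,x\}\in\Sigma(\rho^{-2})$. Moreover $D_s=D-(Ds/s')\partial_x$ and $Ds/s'\in\Sigma(\rho)$, so \emph{$D_s$ preserves every class $\Sigma(m)$}.

\section{The case $\hbar/|\alpha|\ll1$}\label{far}

Here $|a|\approx1/h$ and $Da=\cO(1)$, where $\approx$ denotes comparability up to constants. Stirling's formula and Cauchy's inequalities give $\partial_a^k\theta=O(1/|a|)$. Thus
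\[
e^{i\theta}=1+\cO(h),\qquad \sqrt{1+A^2}=\max(1,A)(1+\cO(h)),
\]
and the two forms of each formula in cases 2 and 3 are equivalent. We prove the second form.

In both cases $s$ will be admissible and satisfy $\Lambda(s)s'^2=q/\hbar^2$. Then $F=\{s,x\}/(2s'^2)\in\Sigma((\rho s')^{-2})$, and therefore
\begin{equation}\label{small}
\|D_s^kF\|\lesssim\int\frac{dx}{\rho^2s'|\Lambda|^{1/2}}=\hbar\int\frac{dx}{\rho^2|q|^{1/2}}\lesssim h .
\end{equation}
For the last step, on $|x|\le2\sqrt{|\alpha|}$ we have $\rho^2\approx|\alpha|$ and $\int|q|^{-1/2}dx\lesssim1$, while elsewhere $q\approx\nu^2$.

\subsection{$E>1$: no turning points}\label{above}
Now $q\approx\nu^2$ is elliptic on $\R$. Take $\Lambda=1$ and $s=\hbar^{-1}\int_0^x\sqrt q$. This is admissible because $\nu$ is nondecreasing in $|x|$, and $\Theta_\pm=I_\pm/\hbar$. Corollary \ref{tr} with $F_2=0$ gives $t_F=1+\cO(h)$ and $r_F=\cO(h)$. By \eqref{phases} this is case 3, apart from \eqref{over}.

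\subsection{$E<1$: reduction to the Airy equation}\label{airy}
The turning point $b=x_+=\sqrt\alpha+O(\alpha)$ is a smooth function of $\sqrt\alpha$, so $D^kb=O(\sqrt\alpha)$. We work on $x\ge-b/2$, and write $q=(x-b)n$ and $x_\tau=b+\tau(x-b)$.

The function $n$ is elliptic, with $n\approx\nu^2/\rho$. For $x\le2b$ this follows from $n=-\int_0^1V'(x_\tau)\,d\tau=x+b+O(\alpha)$. For $x\ge2b$ it holds because $q\approx\nu^2$ and $x-b\approx\rho$ are elliptic.

Take $\Lambda=s$ and
\[
s=\hbar^{-2/3}(x-b)N^{2/3},\qquad N=\frac32\int_0^1\sqrt{\tau\,n(x_\tau)}\,d\tau .
\]
Then $\xi:=\frac23|s|^{3/2}=\hbar^{-1}\big|\int_b^x\sqrt{|q|}\big|$, so that $ss'^2=q/\hbar^2$. Since $\tau\rho(x)\lesssim\rho(x_\tau)\lesssim\rho(x)$, we have $\tau n(x_\tau)\lesssim n(x)$, and the two sides are comparable for $\tau\ge\frac12$. Under the integral, each $\partial_x$ costs a factor $\tau/\rho(x_\tau)\lesssim1/\rho(x)$. Each $D$ costs a bounded factor, because $D^kx_\tau=O(\sqrt\alpha)$ for $k\ge1$. Hence $N\approx\sqrt n$ is elliptic. So is $s'=\hbar^{-2/3}n^{1/2}N^{-1/3}\approx\hbar^{-2/3}N^{2/3}$, and $s$ is admissible.

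By \eqref{small} and Lemma \ref{V} with $F_2=0$, there is a solution $u=w(1+\eta)$ with $D_s^kY=O(h)$. As $x\to+\infty$ we have $\xi=\kappa x+I_+/\hbar+o(1)$, so \eqref{airyas} shows that
\[
f_+=\kappa^{1/2}e^{-iI_+/\hbar}(s')^{-1/2}w(1+\eta).
\]

\subsection{The exponential region}
For $|x|<b/2$ we have $\xi\approx1/h$, and \eqref{airyas} gives
\[
f_+=(E/|q|)^{1/4}\,e^{\xi-iI_+/\hbar-i\pi/4}(1+g),\qquad 1+g=(1+g_0(\xi))(1+\eta).
\]
Regard $g$ as a function of $(\xi,\alpha)$. Fixing $\xi$ is the same as fixing $s$, so $D_s^kg$ and $D_s^kg_\xi$ are $O(h)$. Next, \eqref{lg} with the variable $\xi$ and $\Lambda=-1$ gives
\[
g_{\xi\xi}+2g_\xi=G(1+g),\qquad G=\{\xi,x\}/(2\xi'^2)\in\Sigma(h^2).
\]
Both $D_s$ and $\partial_\xi=-\hbar|q|^{-1/2}\partial_x$ preserve $\Sigma(h^2)$. By induction on $j$, all derivatives $\partial_\xi^jD_s^kg$ are $O(h)$.

\subsection{Matching at $x=0$}
Let $S_\pm=\big|\int_0^{x_\pm}\sqrt{-q}\big|$, so that $S_++S_-=S$. At $x=0$ we have $\xi=S_+/\hbar$. Since $S_+$ is $\alpha$ times a smooth function of $\sqrt\alpha$, this gives $D\xi=\cO(1)$ there. By the chain rule, $g$ and $g_\xi$ are $\cO(h)$ at $x=0$. Using $q(0)=-\alpha$, $q'(0)=0$, and the same argument for $V(-x)$, we obtain
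\[
f_\pm(0)=c_\pm(1+\cO(h)),\qquad f_\pm'(0)=\mp\frac{\sqrt\alpha}\hbar\,c_\pm(1+\cO(h)),
\]
where $c_\pm=(E/\alpha)^{1/4}e^{(S_\pm-iI_\pm)/\hbar-i\pi/4}$. There is no cancellation in either Wronskian of \eqref{wron}, and we find
\[
\frac1{\cS_{11}}=e^{(S-iI_+-iI_-)/\hbar}(1+\cO(h)),\qquad
\frac{\cS_{21}}{\cS_{11}}=-ie^{(S-iI_++iI_-)/\hbar}(1+\cO(h)).
\]
This proves case 2.

\section{The case $|\alpha|\le M\hbar$}\label{near}

Here $|a|\le M$ and $a=\cO(1)$. Fix an even cutoff $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ near $[-1,1]$.

We first put the Weber equation \eqref{weber} in the form \eqref{lg} with $\Lambda=1$. Take an odd diffeomorphism of $\R$ equal to $X^2/4$ for $X\ge1$, and subtract $a(1-\chi(X/R))\operatorname{sgn}X\ln|X|$. For $R$ large this gives an odd increasing diffeomorphism $s=\sigma(X,a)$, equal to $X^2/4-a\ln X$ for large $X$. It produces the perturbation
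\[
F_W=1+\sigma_X^{-2}\big(\tfrac12\{\sigma,X\}-X^2/4+a\big).
\]
For large $|X|$ we have $\sigma_X^2=X^2/4-a+a^2/X^2$, so $F_W$ is a rational function of order $X^{-4}$. Hence
\begin{equation}\label{FW}
D_s^kF_W=O(\la s\ra^{-2}).
\end{equation}
The coefficients $t_{F_W},r_{F_W}$ are the numbers $t_W,r_W$ of \eqref{conn}.

\begin{Proposition}\label{P}
There is a diffeomorphism $s(x)$ of $\R$, smooth in $\alpha$, for which \eqref{phases} holds with
\[
\Theta_\pm=\frac{I_\pm\pm\varphi}\hbar+\frac a2(1-\ln|a|),
\]
and for which $\|D_s^k(F-F_W)\|\le C_k\hbar|\ln\hbar|$ on the whole line.
\end{Proposition}

Case 1 follows at once. By \eqref{phases}, $\cS_{11}/\cS_{W,11}=t_F/t_W$ and $\cS_{21}/\cS_{W,21}=r_F/r_W$. As $t_W,r_W$ are smooth nonvanishing functions of $a$, Corollary \ref{tr} shows that both ratios are $1+\cO(\hbar|\ln\hbar|)$. The proposition is proved in \S\S\ref{s1}--\ref{s3}.

\subsection{The action}\label{s1}

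\begin{Lemma}\label{action}
The function
\[
\Phi(x,\alpha)=\pm\Big(\int_{x_\pm}^x\sqrt q+\varphi\Big)-\frac\beta4\ln|\beta|\qquad(\pm x>0)
\]
is smooth near every point $(x,0)$ with $x\ne0$.
\end{Lemma}

\begin{proof}
Since $\partial_x\Phi=\pm\sqrt q$, we may fix a small $x$. Let $Z=z(x)^2$ and $\alpha_+=\max(\alpha,0)$. We have $2\varphi=\int_\alpha^{\alpha_+}\omega_1(v)\sqrt{v-\alpha}\,dv$, so the substitution $v=z^2$ gives
\[
2\Phi+\frac\beta2\ln|\beta|=\int_{\alpha_+}^Z\omega_0(v)\sqrt{1-\alpha/v}\,dv\pm\int_\alpha^Z\omega_1(v)\sqrt{v-\alpha}\,dv .
\]
The second integral is smooth in $\alpha$, as one sees by putting $v=\alpha+\tau(Z-\alpha)$.

For the first, let $d\mu=\frac2\pi\sqrt{(1-\tau)/\tau}\,d\tau$ on $[0,1]$, so that $\beta=\alpha\int\omega_0(\alpha\tau)\,d\mu$. Comparing power series in $\alpha/v$ shows that
\[
\sqrt{1-\alpha/v}=1-\frac\alpha2\int\frac{d\mu(\tau)}{v-\alpha\tau}
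\]
for $v$ off the segment from $0$ to $\alpha$. Replace $v$ by $v+i\epsilon$, integrate the real part against $\omega_0(v)$ over $(0,Z)$, and let $\epsilon\downarrow0$. The real part of the left side tends to zero on $(0,\alpha_+)$. By dominated convergence, the first integral equals
\[
\int_0^Z\omega_0\,dv-\frac\alpha2\int\Big[\int_0^Z\frac{\omega_0(v)-\omega_0(\alpha\tau)}{v-\alpha\tau}\,dv+\omega_0(\alpha\tau)\ln\frac{Z-\alpha\tau}{|\alpha|\tau}\Big]d\mu(\tau).
\]
This is $\frac\beta2\ln|\alpha|$ plus a smooth function. Finally, $\ln(\beta/\alpha)$ is smooth.
\end{proof}

\subsection{The eikonal equation to first order}\label{s2}
Define $y=y_0(x)+\alpha y_1(x)$ by
\[
\frac{y_0^2}2=\Big|\int_0^x\sqrt{1-V}\Big|,\quad \operatorname{sgn}y_0=\operatorname{sgn}x,\qquad
y_0y_1=\int_0^x\frac{y_0'^2-1}{2y_0y_0'}\,dx .
\]
The first integral has modulus $x^2$ times a smooth positive function. So $y_0$ is smooth, $y_0'>0$ and $y_0'(0)=1$, and hence $y_1$ is smooth too. For small $\alpha$ we have $y'>0$ on $[-2,2]$, and we claim that
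\begin{align}
(y^2-\beta)y'^2-q&=\alpha^2R_1(x,\alpha)&&(|x|\le2),\label{R1}\\
\frac{y^2}2-\frac\beta2\ln|2y|-\frac\beta4-\Phi&=\alpha^2R_2(x,\alpha)&&(1\le|x|\le2),\label{R2}
\end{align}
with $R_1,R_2$ smooth. The first identity holds because
\[
(yy')^2-\beta y'^2=1-V+\alpha\big[2y_0y_0'(y_0y_1)'-y_0'^2\big]+O(\alpha^2)
\]
and the bracket equals $-1$.

The left side of \eqref{R2} is smooth by Lemma \ref{action}, so it suffices to show that it is $o(\alpha)$ as $\alpha\downarrow0$. For real $q_1\ne0$ and $q_2$, the square roots of their positive parts differ by at most $|q_1-q_2|/\sqrt{|q_1|}$. Apply this to the two terms on the left of \eqref{R1} and integrate from $0$ to $x$. Since $\int_{-2}^2|q|^{-1/2}\lesssim|\ln\alpha|$ and $|y(0)|<\sqrt\beta$, we get
\begin{align*}
\pm\int_{x_\pm}^x\sqrt q&=\int_{\sqrt\beta}^{|y|}\sqrt{\tau^2-\beta}\,d\tau+O(\alpha^2\ln\alpha)\\
&=\frac{y^2}2-\frac\beta2\ln|2y|-\frac\beta4+\frac\beta4\ln\beta+O(\alpha^2\ln\alpha).
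\end{align*}
As $\varphi=0$ for $\alpha>0$, this proves \eqref{R2}.

\subsection{Comparison with the Weber equation}\label{s3}
Let $X=y\sqrt{2/\hbar}$ and $s=\chi s_{\rm in}+(1-\chi)s_{\rm out}$, where $\chi=\chi(x)$ and
\[
s_{\rm in}=\sigma(X,a),\qquad s_{\rm out}=\pm\frac1\hbar\Big(\Phi+\frac\beta4(1+\ln2\hbar)\Big)\quad(\pm x\ge1).
\]
Letting $x\to\pm\infty$ in $s_{\rm out}$ gives the stated $\Theta_\pm$.

\emph{The region $|x|\le1$.} Here $X\in\Sigma(\rho/\sqrt\hbar)$, $\la X\ra\approx\rho/\sqrt\hbar$ and $\sigma_X\approx\la X\ra$. So $s\in\Sigma(\rho^2/\hbar)$ is admissible, with $s'\approx\rho/\hbar$. The chain rule $\{s,x\}=\{\sigma,X\}X'^2+\{y,x\}$ and \eqref{R1} give
\[
F-F_W=\frac{\frac12\{y,x\}+(\alpha/\hbar)^2R_1}{s'^2}\in\Sigma(s'^{-2}).
\]
This region contributes at most a constant times $\int_{-1}^1\hbar\rho^{-1}dx\lesssim\hbar|\ln\hbar|$ to $\|D_s^k(F-F_W)\|$.

\emph{The region $|x|\ge1$.} By \eqref{R2}, $s=s_{\rm out}\pm\alpha^2\chi R_2/\hbar$, and so $\hbar s'=\sqrt q\pm\alpha^2(\chi R_2)'$. Together with Lemma \ref{action} at $x=\pm1$, this shows that $s\in\Sigma(\rho/\hbar)$ is admissible, with $s'\approx1/\hbar$. By \eqref{lg}, $F\in\Sigma(\hbar^2\rho^{-2})$, so $D_s^kF$ contributes $O(\hbar)$. So does $D_s^kF_W$, by \eqref{FW}, because $|s|\gtrsim1/\hbar$ here. This proves Proposition \ref{P}.\qed

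\section{Reflection above the barrier in the analytic case}\label{analytic}

Let $V$ be bounded and holomorphic on $\Omega_c$. We show that for $-\delta<\alpha<0$
\begin{equation}\label{ratio}
\cS_{21}/\cS_{11}=-iAe^{i(I_--I_+-2\varphi)/\hbar}(1+\cO(\hbar)).
\end{equation}
With \S\ref{above} this gives \eqref{over}. We compute the Wronskian at a complex point which stays away from the turning points.

\subsection{The paths}
In this section $y=y_0$ serves as a coordinate, so that $\sqrt{1-V}\,dx=y\,dy$. The inverse map $x(y)$ extends holomorphically to some $\Omega_{c'}$, with values in $\Omega_{c/2}$ and with $|1-V|\approx\min(|y|,1)^2$. Near $0$ this is the inverse function theorem. About a real point $x_1$ away from $0$, Cauchy's inequalities give a disc of radius $\approx|x_1|$ on which $\sqrt{1-V}$ differs from its central value by at most half of that value. The function $y_0^2$ maps this disc conformally onto a set containing a disc of radius $\approx y_0(x_1)^2$ about $y_0(x_1)^2$.

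For small fixed $d,\vartheta>0$, the paths
\[
\Gamma_\pm:\qquad y^2/2=-d+\tau e^{\pm i\vartheta},\quad\tau\ge0,\quad\im y>0,
\]
lie in $\Omega_{c'}$. They run from $y_*=i\sqrt{2d}$ to infinity on the right and on the left, and avoid a small disc about $0$. Let $\Omega^+$ be the part of $\Omega_{c'}\cap\{\im y\ge0\}$ outside this disc.

For complex $|\alpha|<2\delta$ with $\delta$ small, $q$ has a holomorphic square root $p$ on $\Omega^+$ such that
\begin{equation}\label{mono}
p\,dx=(1+O(\delta))\,d(y^2/2).
\end{equation}
For real $\alpha$, $p$ is positive on the right half-axis and negative on the left. We take $p^{1/2}>0$ on the right, so that $p^{1/2}=i|p|^{1/2}$ on the left. Let $P_\pm$ be the primitives of $p\,dx$ with $P_\pm=\sqrt E|x|+o(1)$ as $x\to\pm\infty$ in $\R$. They are holomorphic in $\alpha$, since $V\in L^1$.

\subsection{The Wronskian}
On $\Gamma_\pm$ take $\Lambda=1$ and $s=\pm P_\pm/\hbar$. By \eqref{mono}, $\im s$ increases toward infinity once $\delta\ll\vartheta$. Also $\int|F||ds|\lesssim\hbar\int\la x\ra^{-2}|dx|\lesssim\hbar$. Lemma \ref{V} gives solutions
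\[
\psi_\pm=E^{1/4}p^{-1/2}e^{\pm iP_\pm/\hbar}(1+\eta_\pm),\qquad \eta_\pm,\ \dot\eta_\pm=O(\hbar).
\]
Each term of the Volterra series is holomorphic in $\alpha$. By Cauchy's inequalities, $\eta_\pm$ and $\dot\eta_\pm$ are therefore $\cO(\hbar)$ at $y_*$ for $|\alpha|<\delta$.

To identify $\psi_\pm$ for real $\alpha$, come in from infinity along $\Gamma_\pm$ and descend to the real axis along $\re y^2=L$, with $L$ large. On this path $\im s$ is still monotone, and $\int|F||ds|=O(\hbar/L)$. So $\eta_\pm\to0$ as $x\to\pm\infty$ in $\R$, which means that $f_+=\psi_+$ and $\bar f_-=i\psi_-$. Evaluating \eqref{wron} at $y_*$ gives
\[
\cS_{21}/\cS_{11}=-ie^{i(P_+-P_-)/\hbar}(1+\cO(\hbar)).
\]

It remains to find the constant $P_+-P_-$ for $\alpha<0$. In the coordinate $z$ we have $p=\sqrt{z^2-\alpha}$. Continue $p$ and $P_\pm$ to the upper half of a small disc, cut from $0$ to $z_0=i\sqrt{-\alpha}$. On the right side of the cut $p>0$, and on the left $p<0$. Also $P_\pm\to-I_\pm$ as $z\to\pm0$. Hence $P_\pm(z_0)=-I_\pm\pm J$, where
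\[
J=i|\alpha|\int_0^1\Big(\omega_0(\alpha\tau^2)+i\sqrt{|\alpha|}\,\tau\,\omega_1(\alpha\tau^2)\Big)\sqrt{1-\tau^2}\,d\tau=-\frac{i\pi\beta}4-\varphi .
\]
Thus $P_+-P_-=I_--I_+-2\varphi-i\pi\beta/2$. This proves \eqref{ratio} and completes the proof of Theorem \ref{T}.\qed

\section{Appendix A: Airy and Weber functions}

Let $w(s)=\sqrt\pi e^{-i\pi/4}(\mathrm{Bi}+i\mathrm{Ai})(-s)$ and $\xi=\frac23|s|^{3/2}$. The expansions in \cite[\S10.4]{AS} give
\begin{equation}\label{airyas}
\begin{aligned}
w&=s^{-1/4}e^{i\xi}(1+o(1))&&(s\to+\infty),\\
w&=|s|^{-1/4}e^{\xi-i\pi/4}(1+g_0(\xi))&&(s\le-1),
\end{aligned}
\end{equation}
where $g_0$ and $dg_0/d\xi$ are $O(1/\xi)$. Since Ai and Bi are real and independent, $w$ has no real zeros. With the nonincreasing function $\xi_-=\frac23\max(-s,0)^{3/2}$, we have on all of $\R$
\begin{equation}\label{airybd}
|w|\approx\la s\ra^{-1/4}e^{\xi_-},\qquad|\mathrm{Ai}(-s)|\lesssim\la s\ra^{-1/4}e^{-\xi_-}.
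\end{equation}

For real $a$, the Weber equation
\begin{equation}\label{weber}
w_{XX}+(X^2/4-a)w=0
\end{equation}
has a solution $w_+\sim\sqrt{2/X}\,e^{i(X^2/4-a\ln X)}$ as $X\to+\infty$. It is a constant multiple of the function $E(a,X)$ of \cite[\S\S19.17, 19.21]{AS}. With $w_-(X)=w_+(-X)$, the connection formula \cite[19.18.3]{AS} reads
\begin{equation}\label{conn}
t_Ww_+=\bar w_-+r_Ww_-,\qquad t_W=\frac{e^{i\arg\Gamma(\frac12+ia)}}{\sqrt{1+A^2}},\qquad r_W=-iAt_W .
\end{equation}

\section{Appendix B: Counterexamples}

For fixed $E>1$, formula \eqref{over} makes $\cS_{21}$ \emph{exponentially small}, that is, $O(e^{-c/\hbar})$ for some $c>0$. Below we use that $\cS_{21}$ is continuous in $V\in L^1$ for fixed $E,\hbar$, which follows from Lemma \ref{V}.

\begin{Proposition}\label{C}
{\rm(a)} If $V\in C_c^\infty(\R)$ and $\int V\ne0$, then $\cS_{21}$ is not exponentially small for any $E>0$.

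{\rm(b)} There is an entire Schwartz potential, satisfying the three assumptions of \S1, for which $\cS_{21}$ is not exponentially small at any $E=1+1/m$, $m\in\mathbb N$.

{\rm(c)} There is a $C^\infty$ potential, satisfying the first two assumptions and $V\le\frac12$ for $|x|\ge1$, such that $|\cS_{11}|\not\to1$ as $\hbar\to0$ at $E=1+1/m$ for all large $m$.
\end{Proposition}

\begin{proof}
(a) Let $\lambda=1/\hbar$, and let $\psi_+,\psi_-$ be the solutions equal to $e^{i\lambda\sqrt Ex}$ to the right and to the left of the support of $V$. Then
\[
B(\lambda)=W(\psi_+,\psi_-)=\lambda^2\int Ve^{i\lambda\sqrt Ex}\psi_-\,dx
\]
is entire of exponential type, and $B\sim\lambda^2\int V$ as $\lambda\to0$. For $\lambda>0$ we have $B(\lambda)=2i\kappa\cS_{21}/\cS_{11}$ and $B(-\lambda)=\overline{B(\lambda)}$. If $\cS_{21}$ were exponentially small, $B$ would decay exponentially on $\R$. Its Fourier transform would then be analytic and, by the Paley--Wiener theorem, compactly supported. This forces $B\equiv0$, a contradiction.

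(b) Let $\mathcal X$ be the Fr\'echet space of entire functions that are real and of Schwartz class on $\R$, with the Schwartz seminorms and the suprema over discs. For $U$ in the open set $\mathcal U=\{\sup_\R\la x\ra^6|U|<1/10\}$, the potential $V_U=e^{-x^2}+x^4U$ satisfies the assumptions, and $\int V_U>0$. Let $\mathcal C_{m,n}$ consist of those $U\in\mathcal U$ for which $|\cS_{21}|\le e^{-1/(n\hbar)}$ at $E=1+1/m$ for all $\hbar\le1/n$. It is closed in $\mathcal U$, so by Baire's theorem it suffices to show that it has no interior point.

Suppose $U$ is one. Put $G_L=(1-\chi(x/L))V_U/x^4$, and let $G_{L,\epsilon}$ be its convolution with $(\pi\epsilon)^{-1/2}e^{-x^2/\epsilon}$. The function $G_L$ vanishes on $[-L,L]$ and tends to $0$ in the Schwartz class as $L\to\infty$. Therefore $G_{L,\epsilon}\to0$ in $\mathcal X$, uniformly for $0<\epsilon\le1$. For large $L$ we thus have $U-G_{L,\epsilon}\in\mathcal C_{m,n}$ for all such $\epsilon$. As $\epsilon\to0$, the corresponding potentials tend in $L^1$ to $\chi(x/L)V_U$, which contradicts (a).

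(c) Choose $Q\in C_c^\infty(0,1)$ with $0\le Q\le\frac12$ whose reflection coefficient, for $\hbar=1$ and $E$ near $1$, exceeds some $c>0$ in modulus. By the first term of the Volterra series, a small $Q$ with $\int Qe^{2ix}dx\ne0$ will do. Let $E_n$ take each value $1+1/m$, $m$ large, infinitely often. Starting from $V_0=\chi(x)e^{-x^2}$, put
\[
V_n=V_{n-1}+Q\big((x-n-2)/\hbar_n\big).
\]
At $E=E_n$ the reflection coefficient of $V_{n-1}$ tends to $0$ with $\hbar$, by \S\ref{above}, which does not need $\delta$ small. At $\hbar=\hbar_n$ the new bump is a rescaled copy of $Q$. Transfer matrices multiply, so $V_n$ has $|\cS_{21}|>c/2$ at $(E_n,\hbar_n)$ if $\hbar_n$ is small enough. If the $\hbar_n$ decrease fast enough, then $V_n$ converges in $L^1$ to a smooth potential with $|\cS_{21}|>c/3$ at every $(E_n,\hbar_n)$. The claim follows from \eqref{wron}.
\end{proof}

\end{document}
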